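\documentclass[a4paper,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\modulus}[1]{\lvert #1 \rvert}
\newcommand{\dual}[2]{\langle #1 , #2 \rangle}
\newcommand{\dom}[1]{\operatorname{dom}(#1)}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\ess}{\sigma_{\operatorname{ess}}}
\newcommand{\Implies}[2]{``(#1) $\Rightarrow$ (#2)'':}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{setting}[theorem]{Setting}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}
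\numberwithin{equation}{section}

\begin{document}

\title[A characterization of uniform (anti-)maximum principles]{A characterization of uniform (anti-)maximum principles without domination assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arora and Gl\"uck showed that a one-sided resolvent estimate at a single point yields a uniform maximum or anti-maximum principle, provided that powers of the resolvent and of its dual map into principal ideals. We remove this smoothing hypothesis and find its exact substitute. At a pole of the resolvent, the uniform principle holds if and only if the one-point estimate holds and both the operator and its dual satisfy the individual principle. In the absence of essential spectrum, and for bounds in terms of the eigenvectors, the individual principles can be replaced with a plain $L^\infty$-type regularity property.

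We also show that the maximum and the anti-maximum principle together force domination, and we settle a question of Arora and Gl\"uck on the position of the point at which the estimate is assumed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Maximum and anti-maximum principles}

Let $A$ be a differential operator on a function space and let $\lambda_0$ be an eigenvalue of $A$ with a positive eigenfunction. Consider the equation
\[
	(\mu - A)w = f
\]
for $f \ge 0$. A \emph{maximum principle} asserts that $w \ge 0$ if $\mu$ is slightly larger than $\lambda_0$. An \emph{anti-maximum principle}, as discovered by Cl\'ement and Peletier \cite{CP}, asserts that $w \le 0$ if $\mu$ is slightly smaller than $\lambda_0$. Such a principle is \emph{individual} if the admissible range of $\mu$ may depend on $f$, and \emph{uniform} if one range works for all $f$.

Following Tak\'a\v{c} \cite{Takac}, Arora and Gl\"uck \cite{AG22} gave a general sufficient condition for the uniform principles. It requires a considerable amount of smoothing, which already the anharmonic oscillator lacks. In this paper we give conditions that are both necessary and sufficient.

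\subsection*{Notation}

Let $E$ be a complex Banach lattice; see \cite{Schaefer} for the general theory. For real vectors or real operators, $x \succeq y$ and $y \preceq x$ mean that $x \ge cy$ for some $c > 0$. For $u \in E_+$, the principal ideal $E_u := \{x \in E : \modulus{x} \preceq u\}$ is complete under the gauge norm $\norm{x}_u := \inf\{c > 0 : \modulus{x} \le cu\}$, and $u$ is a \emph{quasi-interior point} if $E_u$ is dense in $E$. In this case $\dual{\chi}{u} > 0$ for all $0 \ne \chi \in E'_+$. We write $u \otimes \varphi$ for the operator $f \mapsto \dual{\varphi}{f}u$.

For a closed operator $A$ and $\mu$ in its resolvent set $\rho(A)$, we put $\Res(\mu,A) := (\mu-A)^{-1}$. The \emph{essential spectrum} $\ess(A)$ consists of those $\mu$ for which $\mu - A: \dom{A} \to E$ is not a Fredholm operator. It is empty if $A$ has compact resolvent.

We say that $A$ satisfies the \emph{individual maximum principle with respect to $u$} at $\lambda_0$ if, for each $0 \ne f \in E_+$, one has $\Res(\mu,A)f \succeq u$ for all $\mu$ in an $f$-dependent right neighbourhood of $\lambda_0$. One-sided neighbourhoods of $\lambda_0$ never include $\lambda_0$ itself.

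\subsection*{Standing assumptions}

\begin{setting}\label{sett}
Let $A$ be a closed, densely defined, real operator on a complex Banach lattice $E$, and let $\lambda_0 \in \bbR$ be a pole of its resolvent. Assume that $\ker(\lambda_0 - A)$ is spanned by a quasi-interior point $v$ and that $\ker(\lambda_0 - A')$ contains a strictly positive functional $\psi$. We normalize $\dual{\psi}{v} = 1$ and set $P := v \otimes \psi$.
\end{setting}

In \cite{AG22} one is given positive vectors $u \preceq v$ and $\varphi \preceq \psi$ that satisfy the \emph{domination assumption}
\begin{equation}\label{eq:D}\tag{D}
	\dom{A^{m_1}} \subseteq E_u
	\quad\text{and}\quad
	\dom{(A')^{m_2}} \subseteq (E')_\varphi
	\quad\text{for some } m_1, m_2 \in \bbN_0 .
\end{equation}
The main result there, \cite[Theorem~1.2]{AG22}, says: if \eqref{eq:D} holds and $\Res(\mu_0,A) \succeq -u \otimes \varphi$ for one $\mu_0 > \lambda_0$, then $\Res(\mu,A) \succeq u \otimes \varphi$ in a right neighbourhood of $\lambda_0$. These hypotheses imply that all spectral values are poles and that $\ess(A) = \emptyset$ \cite[Proposition~3.1]{AG22}. They also imply that $u$ is a quasi-interior point, that $E_u = E_v$, and that $(E')_\varphi = (E')_\psi$. So they are a special case of Setting~\ref{sett}.

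\subsection*{Main results}

We state our two main theorems for the maximum principle. Applied to $-A$ and $-\lambda_0$, they characterize the anti-maximum principle.

\begin{theorem}\label{thm:main}
In Setting~\ref{sett}, let $u \preceq v$ be a quasi-interior point and let $\varphi \preceq \psi$ be strictly positive. The following are equivalent.
\begin{enumerate}[\upshape (i)]
	\item \emph{Uniform maximum principle:} $\Res(\mu,A) \succeq u \otimes \varphi$ for all $\mu$ in a right neighbourhood of $\lambda_0$.
	\item There is $\delta > 0$ such that $(\mu - \lambda_0)\Res(\mu,A) \ge \delta\, u \otimes \varphi$ for all $\mu$ in a right neighbourhood of $\lambda_0$.
	\item The operators $A$ and $A'$ satisfy the individual maximum principle at $\lambda_0$ with respect to $u$ and $\varphi$, respectively, and $\Res(\mu_0,A) \succeq -u \otimes \varphi$ for some $\mu_0 > \lambda_0$ in $\rho(A)$.
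\end{enumerate}
\end{theorem}

Thus \eqref{eq:D} can be replaced with a condition that is obviously necessary. No compactness is required, and $u$ and $\varphi$ may be much smaller than the eigenvectors.

For $u = v$ and $\varphi = \psi$, which is the situation of \cite{AG22}, there is a second characterization that is easier to check. We say that the \emph{weak domination condition} holds if, for all $w \in \dom{A}$ and $\chi \in \dom{A'}$,
\begin{equation}\label{eq:W}\tag{W}
\begin{aligned}
	(\lambda_0 - A)w \in E_v \quad &\Longrightarrow \quad w \in E_v, \\
	(\lambda_0 - A')\chi \in (E')_\psi \quad &\Longrightarrow \quad \chi \in (E')_\psi .
\end{aligned}
\end{equation}
If $E$ is an $L^p$-space and $v = \psi = \one$, this merely says that bounded data have bounded solutions. No gain of integrability is involved.

\begin{theorem}\label{thm:weak}
In Setting~\ref{sett} the following are equivalent.
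\begin{enumerate}[\upshape (i)]
	\item $\Res(\mu,A) \succeq v \otimes \psi$ for all $\mu$ in a right neighbourhood of $\lambda_0$.
	\item There is $C \ge 0$ such that $\Res(\mu,A) \ge \big(\frac{1}{\mu - \lambda_0} - C\big)\, v \otimes \psi$ for all $\mu$ in a right neighbourhood of $\lambda_0$.
	\item Condition \eqref{eq:W} holds, and $\Res(\mu_0,A) \succeq -v \otimes \psi$ for some $\mu_0 > \lambda_0$ in $\rho(A)$ with $[\lambda_0,\mu_0] \cap \ess(A) = \emptyset$.
\end{enumerate}
\end{theorem}

The theorems are proved in Sections~\ref{sec:uniform} and~\ref{sec:weak}. The second one contains the (anti-)maximum principles of \cite[Theorem~1.2]{AG22} (Remark~\ref{rem:recover}), and it applies to operators that violate \eqref{eq:D} for all exponents (Proposition~\ref{prop:schroedinger}). Proposition~\ref{prop:range} identifies the neighbourhood in its assertion~(i).

Two further results complete the picture. In Section~\ref{sec:both} we show that domination is a \emph{consequence} of the maximum and the anti-maximum principle taken together. In Subsection~\ref{subsec:side} we answer the question, raised at the end of \cite[Section~4]{AG22}, whether under \eqref{eq:D} a one-sided estimate spreads from one point to all of $\rho(A) \cap \bbR$. It does if $m_1 + m_2 \le 2$, and there is a counterexample for every other pair of exponents.

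\subsection*{Related literature}

The abstract sufficient conditions in \cite{Takac, DGK, AG22} and in the recent lecture notes \cite[Theorems~7.3.6 and~8.3.2]{ISem} all contain some form of domination. The same goes for the passage from individual to uniform eventual positivity of self-adjoint semigroups in \cite[Corollary~13.2.2]{ISem}. Dobrick \cite{Dobrick} has shown that this passage fails in general, even if the resolvent is compact. Theorem~\ref{thm:main} shows that, for self-adjoint resolvents, the lower bound at one point is precisely what separates the two notions.

For \emph{positive} resolvents, Theorem~\ref{thm:weak} is close in spirit to the equivalence of Doeblin's condition and uniform ergodicity \cite[Chapter~16]{MT}, and our proof that \eqref{eq:W} is necessary is Doeblin's argument. See also Klimsiak and Komorowski \cite[Section~6]{KK}, who relate Hopf's lemma to uniform ergodicity, and Alziary and Tak\'a\v{c} \cite{AT}, who prove compactness of Schr\"odinger resolvents on $E_v$. Baire's theorem was applied to individual principles, by way of operator ranges, in \cite{AG23}; we apply it to cones.

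\subsection*{Notes on the assumptions}

The conditions on the eigenvectors cost nothing: at a pole they follow from the individual maximum principle, by \cite[Theorem~4.1]{DG} and \cite[Corollary~3.3]{DGK}. The examples in Section~\ref{sec:examples} show that no part of assertion~(iii) can be omitted in either theorem. We do assume throughout that $\lambda_0$ is a pole, and we do not know whether Theorem~\ref{thm:main} extends to more general singularities.

\section{Harnack estimates from individual maximum principles}
\label{sec:harnack}

We first fix some conventions. In all proofs we take $\lambda_0 = 0$ and write $R_\mu := \Res(\mu,A)$. Since $\dual{\psi}{v} \ne 0$, the vector $v$ is not in the range of $A$. Hence the pole is simple with spectral projection $P$, and for small $\modulus{\mu} > 0$,
\begin{equation}\label{eq:laurent}
	R_\mu = \frac{P}{\mu} + H_\mu,
	\qquad
	H_\mu = \sum_{k=0}^\infty (-\mu)^k H^{k+1}.
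\end{equation}
Here $H$ is a bounded real operator with $PH = HP = 0$, $-AH = I - P$, and $-A'H' = I - P'$.

When a point $\mu_0 > 0$ in $\rho(A)$ is given, we divide $A$ by $\mu_0$ and thus assume that $\mu_0 = 1$. With $T := R_1$ and $s := 1 - \mu$, we then have $Tv = v$, $T'\psi = \psi$, and
\begin{equation}\label{eq:res}
	R_\mu = T + sTR_\mu,
	\qquad
	(I + sR_\mu)(I - sT) = I .
\end{equation}
We will often use the Riesz--Kantorovich formulas
\begin{equation}\label{eq:RK}
	\dual{\chi}{x^+} = \sup_{0 \le \zeta \le \chi} \dual{\zeta}{x},
	\qquad
	\dual{\xi^+}{f} = \sup_{0 \le p \le f} \dual{\xi}{p},
\end{equation}
which hold for $\chi \in E'_+$, $f \in E_+$, and real $x \in E$, $\xi \in E'$.

The two results of this section are needed both on $E$ and on a closed ideal of $E'$. So, for the rest of the section, let $X$ be any real Banach lattice with a quasi-interior point $v$, let $\psi \in X'_+$ satisfy $\dual{\psi}{v} = 1$, and put $P = v \otimes \psi$. For small $\mu > 0$, let $R_\mu$ be bounded operators on $X$ that satisfy the resolvent identity as well as
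\[
	\mu R_\mu v = v, \qquad \mu R_\mu'\psi = \psi, \qquad \lim_{\mu \downarrow 0} \norm{\mu R_\mu - P} = 0 .
\]
We write $B_+(f,r) := \{g \in X_+ : \norm{g - f} \le r\}$. The first lemma says that individual principles are automatically uniform near $v$.

\begin{lemma}\label{lem:baire}
\begin{enumerate}[\upshape (a)]
	\item Assume that each $f \in X_+$ satisfies $R_\mu f \ge 0$ for all sufficiently small $\mu$. Then there are $\varepsilon, r_0 > 0$ such that $R_\mu g \ge 0$ for all $g \in B_+(v,r_0)$ and all $\mu \in (0,\varepsilon]$.
	\item Let $u \in X_+$ and assume that each $0 \ne f \in X_+$ satisfies $R_\mu f \succeq u$ for all sufficiently small $\mu$. Then there are $\nu, \delta, r > 0$ such that $Q := \nu R_\nu$ satisfies $\norm{Q - P} \le \frac12$ and $Qg \ge \delta u$ for all $g \in B_+(v,r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The closed convex cones
\[
	C_n := \{f \in X_+ : R_\mu f \ge 0 \text{ for all } \mu \le 1/n\}
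\]
increase with $n$ and cover $X_+$. By Baire's theorem, some $C_{n_0}$ contains a set $B_+(f_0,\varrho)$ with $f_0 \ge 0$ and $\varrho > 0$. As $v$ is a quasi-interior point, we may take $f_0 \in X_v$, and after scaling $f_0$ and $\varrho$ we have $f_0 \le v$.

If the claim is false, there are $g_n \in X_+ \setminus C_n$ with $\norm{g_n - v} \le 2^{-n-1}\varrho$ for all $n \ge 1$. Put
\[
	z := \sum_{n \ge 1} \modulus{g_n - v},
	\qquad
	e := (v - f_0 - z)^+ .
\]
Then $e \le g_n$ for each $n$. Since $v - f_0 \ge 0$, we also have $\norm{v - f_0 - e} \le \norm{z} \le \varrho/2$. Hence $g_n - e \in B_+(f_0,\varrho) \subseteq C_{n_0}$. But the fixed vector $e$ lies in $C_n$ for all large $n$, and thus so does $g_n = (g_n - e) + e$. This is a contradiction.

(b) Take $\varepsilon$ and $r_0$ from (a), and decrease $\varepsilon$ until $\norm{\mu R_\mu - P} \le \frac12$ on $(0,\varepsilon]$. The Baire space $X_+ \setminus \{0\}$ is covered by the closed sets $\{f : R_{\varepsilon/j} f \ge u/n\}$, where $j,n \in \bbN$. So there are $\nu \le \varepsilon$, $\delta > 0$, and a set $B_+(f_0,\varrho)$ on which $\nu R_\nu f \ge \delta u$. By density and by scaling $f_0$, $\varrho$, and $\delta$, we may assume that $0 \le f_0 \le v$ and $\norm{f_0} \le r_0/2$.

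Let $r := \min\{\varrho, r_0/2\}$ and $g \in B_+(v,r)$. Then $g \wedge f_0 \in B_+(f_0,\varrho)$ and $g - g \wedge f_0 \in B_+(v,r_0)$. Adding the estimates for these two vectors gives $\nu R_\nu g \ge \delta u$.
\end{proof}

Next we turn this into a Harnack type estimate. It will be essential that the error is of order $\mu$.

\begin{proposition}\label{prop:harnack}
Let the assumptions of Lemma~\ref{lem:baire}(b) hold and let $\dual{\psi}{u} = 1$. Then there are $C, \delta > 0$ such that, for all sufficiently small $\mu > 0$ and all $p \in X_+$,
\[
	\mu R_\mu u \ge \delta u
	\qquad\text{and}\qquad
	R_\mu p \ge \big(\dual{\psi}{p} - C\mu\norm{p}\big) R_\mu u .
\]
\end{proposition}

\begin{proof}
Let $\nu, \delta, r, Q$ be as in Lemma~\ref{lem:baire}(b), let $\mu \le \nu/2$, and put
\[
	t := 1 - \frac{\mu}{\nu} \in \big[\tfrac12,1\big),
	\qquad
	C_0 := \frac{2}{\nu}\max\Big\{\frac1\delta, \frac{1 + \norm{P}}{r}\Big\}.
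\]
We claim that, for $0 \ne f \in X$ and $b \ge 0$,
\begin{equation}\label{eq:claim}
	f \ge -bu \ \text{ and } \ \dual{\psi}{f} \ge C_0\mu(b + \norm{f})
	\quad\Longrightarrow\quad
	\mu R_\mu f \ge \delta\dual{\psi}{f}u .
\end{equation}
Indeed, the number $M := \dual{\psi}{f}/(1-t) > 0$ satisfies $b \le \delta M/2$ and $\norm{f - Pf} \le rM/2$. Consider the non-empty closed set
\[
	D := \{g \in B_+(Mv, rM) : \dual{\psi}{g} = M\}
\]
and the map $\Phi(g) := f + tQg$. For $g \in D$ we have $Qg \ge \delta Mu$, so $\Phi(g) \ge 0$. Moreover, $\dual{\psi}{\Phi(g)} = M$, and
\[
	\Phi(g) - Mv = (f - Pf) + t(Q - P)(g - Mv)
\]
has norm at most $rM$. Thus $\Phi$ maps $D$ into itself, and the same formula shows that it is a strict contraction there. Its fixed point $g \in D$ satisfies $f = g - (\nu - \mu)R_\nu g$. The resolvent identity gives $R_\mu f = R_\nu g \ge \delta Mu/\nu$, which proves \eqref{eq:claim}.

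The choice $f = u$, $b = 0$ yields the first assertion. For the second one, let $\norm{p} = 1$, set $C := C_0\big(1 + (1 + \norm{\psi})(1 + \norm{u})\big)$, and let $\mu \le 1/C$. The number $\theta := \dual{\psi}{p} - C\mu$ has modulus at most $1 + \norm{\psi}$. So \eqref{eq:claim} applies to $f = p - \theta u$ and $b = \modulus{\theta}$, and it gives $R_\mu p \ge \theta R_\mu u$.
\end{proof}

\section{From individual to uniform estimates}
\label{sec:uniform}

We return to Setting~\ref{sett}. As $\psi$ need not be a quasi-interior point of $E'$, we work with the closed ideal
\[
	F := \overline{(E')_\psi} \subseteq E'.
\]
Its positive cone determines the order of $E$. Indeed, if $x$ is real and $\dual{\chi}{x} \ge 0$ for all $\chi \in F_+$, then $\dual{\psi}{x^-} = 0$ by \eqref{eq:RK}, so $x \ge 0$.

The following proposition is the core of both main theorems. Its proof adapts the classical fact that the minimum of two supersolutions is a supersolution.

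\begin{proposition}\label{prop:glue}
In Setting~\ref{sett} with $\lambda_0 = 0$, let $0 \le u \preceq v$ and $0 \le \varphi \preceq \psi$ satisfy $\dual{\psi}{u} = \dual{\varphi}{v} = 1$. Let $1 \in \rho(A)$ and $R_1 \succeq -u \otimes \varphi$. Assume that there are $C, \delta > 0$ such that, for all sufficiently small $\mu > 0$, we have $R_\mu'F \subseteq F$ and
\begin{align}
	\mu R_\mu u &\ge \delta u, &
	R_\mu p &\ge \big(\dual{\psi}{p} - C\mu\norm{p}\big)R_\mu u && (p \in E_+), \label{eq:H1}\\
	\mu R_\mu'\varphi &\ge \delta\varphi, &
	R_\mu'\zeta &\ge \big(\dual{\zeta}{v} - C\mu\norm{\zeta}\big)R_\mu'\varphi && (\zeta \in F_+). \label{eq:H2}
\end{align}
Then there is $C_1 \ge 0$ such that, for all sufficiently small $\mu > 0$,
\[
	\mu R_\mu \ge (1 - C_1\mu)\,(\mu R_\mu u) \otimes (\mu R_\mu'\varphi).
\]
\end{proposition}

\begin{proof}
Choose $c > 0$ such that $K := T + c\,u \otimes \varphi \ge 0$, where $T = R_1$. Since $K'\psi = \psi + c\varphi \preceq \psi$, the operator $K'$ leaves $F_+$ invariant. Fix a small $\mu \in (0,1)$ and vectors $f \in E_+$ and $\chi \in F_+$. Set $s = 1 - \mu$ and
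\begin{align*}
	g &:= R_\mu f, & M &:= \dual{\varphi}{g}, & h &:= (Mv - g)^+, \\
	\ell &:= R_\mu'\chi, & N &:= \dual{\ell}{u}, & k &:= (N\psi - \ell)^+ \in F_+ .
\end{align*}
We have to show that $\dual{\chi}{g} \ge (1 - C_1\mu)\mu MN$. The constants $C_j$ below do not depend on $\mu$, $f$, or $\chi$.

\emph{Step 1: $h$ and $k$ are small.}
The first inequalities in \eqref{eq:H1} and \eqref{eq:H2} give
\begin{equation}\label{eq:small1}
	0 \le \dual{\chi}{u} \le \mu N/\delta,
	\qquad
	0 \le \dual{\varphi}{f} \le \mu M/\delta .
\end{equation}
The second ones give $\dual{N\psi - \ell}{p} \le C\mu N\norm{p}$ for $p \in E_+$ and $\dual{\zeta}{Mv - g} \le C\mu M\norm{\zeta}$ for $\zeta \in F_+$. As $F$ is an ideal, \eqref{eq:RK} yields
\begin{equation}\label{eq:small2}
	\norm{k} \le C\mu N,
	\qquad
	\dual{\zeta}{h} \le C\mu M\norm{\zeta} \quad (\zeta \in F_+).
\end{equation}

\emph{Step 2: truncation.}
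Let $w := g \wedge Mv = Mv - h$. By the positivity of $K$ and \eqref{eq:res},
\begin{align*}
	sKw &\le sKg = g - Tf + csMu \le g + c\dual{\varphi}{f}u + csMu, \\
	sKw &\le sMKv \le Mv + csMu .
\end{align*}
Hence $sKw \le w + c\dual{\varphi}{f}u + csMu$. On the other hand, we have $Kw = Tw + c(M - \dual{\varphi}{h})u$. Therefore
\[
	q := (I - sT)w \ge -bu,
	\qquad\text{where } b := c\big(\dual{\varphi}{f} + \dual{\varphi}{h}\big).
\]
By Step~1, $0 \le b \le C_2\mu M$. The vector $p := q + bu$ satisfies
\[
	0 \le p = \mu Mv - h + sTh + bu \le \mu Mv + Kh + bu .
\]
Using \eqref{eq:small2}, with $\zeta = K'k$, we conclude that
\begin{equation}\label{eq:kp}
	\dual{k}{p} \le \mu M\dual{k}{v} + \dual{K'k}{h} + b\dual{k}{u} \le C_3\mu^2MN .
\end{equation}

\emph{Step 3: conclusion.}
We have $\ell \ge N\psi - k$, $p \ge 0$, and $\dual{\psi}{q} = \mu(M - \dual{\psi}{h})$. Thus, by \eqref{eq:small2} and \eqref{eq:kp},
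\[
	\dual{\ell}{q} = \dual{\ell}{p} - bN
	\ge N\dual{\psi}{q} - \dual{k}{p}
	\ge (1 - C_4\mu)\mu MN .
\]
Finally, $g \ge w = q + sR_\mu q$ by \eqref{eq:res}. Together with \eqref{eq:small1} this gives
\[
	\dual{\chi}{g} \ge -b\dual{\chi}{u} + s\dual{\ell}{q} \ge (1 - C_1\mu)\mu MN . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (ii) implies (i). Assertion (i) implies (iii) because $\varphi$ is strictly positive and $u$ is a quasi-interior point.

\Implies{iii}{ii}
We may assume that $\mu_0 = 1$ and $\dual{\psi}{u} = \dual{\varphi}{v} = 1$. Choose $\varepsilon > 0$ with $(0,\varepsilon) \subseteq \rho(A)$. We first show that $R_\mu'F \subseteq F$ for all $\mu \in (0,\varepsilon)$. Let $0 \le \chi \le \psi$. The individual principle for $A'$, applied to $\chi$ and $\psi - \chi$, gives $0 \le R_\mu'\chi \le \psi/\mu$ for small $\mu$. So the real analytic function $\mu \mapsto R_\mu'\chi + F \in E'/F$ vanishes near $0$, and hence on all of $(0,\varepsilon)$. The invariance follows since such $\chi$ span a dense subspace of $F$.

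Now apply Proposition~\ref{prop:harnack} twice: to the operators $R_\mu$ on the real part of $E$, and to the operators $R_\mu'$ on the real part of $F$, with $(\psi,v,\varphi)$ in place of $(v,\psi,u)$. This gives \eqref{eq:H1} and \eqref{eq:H2}. By Proposition~\ref{prop:glue}, $\mu R_\mu \ge \frac12\delta^2\,u \otimes \varphi$ for all small $\mu > 0$.
\end{proof}

\section{The weak domination condition}
\label{sec:weak}

To prove Theorem~\ref{thm:weak} we obtain \eqref{eq:H1} and \eqref{eq:H2} in another way, namely from an a priori bound for subsolutions. The quotient construction in its proof is a standard tool; compare \cite[Section~V.1]{Schaefer} and the work of de Pagter and Schep on measures of non-compactness \cite{dPS}.

\begin{lemma}\label{lem:sub}
Let $K$ be a positive operator on a complex Banach lattice $X$, and let $\psi \in X'$ be strictly positive with $K'\psi \preceq \psi$. Assume that $r - K$ is a Fredholm operator for each real $r \ge 1$. Then there is $C > 0$ such that, for all real $h, z \in X$,
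\[
	0 \le h \le Kh + z
	\quad\Longrightarrow\quad
	\norm{h} \le C\big(\norm{z} + \dual{\psi}{h}\big).
\]
\end{lemma}

\begin{proof}
Otherwise there are vectors $0 \le h_n \le Kh_n + z_n$ with $\norm{h_n} = 1$, $z_n \to 0$, and $\dual{\psi}{h_n} \to 0$. Consider the Banach lattice
\[
	Y := \big\{(x_n) \in \ell^\infty(X) : \dual{\psi}{\modulus{x_n}} \to 0\big\} \big/ c_0(X),
\]
whose norm is $\limsup_n \norm{x_n}$. Since $K'\psi \preceq \psi$, the operator $K$ induces a positive operator $\hat K$ on $Y$. The class $\hat h$ of $(h_n)$ satisfies $0 \le \hat h \le \hat K\hat h$ and $\hat h \ne 0$, so the spectral radius $r$ of $\hat K$ is at least $1$.

By positivity, $r$ is in the spectrum of $\hat K$ \cite[Proposition~V.4.1]{Schaefer}. As a boundary point of the spectrum it is an approximate eigenvalue. Picking a suitable term from each approximate eigenvector, we find $y_j \in X$ with
\[
	\norm{y_j} \to 1, \qquad (r - K)y_j \to 0, \qquad \dual{\psi}{\modulus{y_j}} \to 0 .
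\]
Because $r - K$ is Fredholm, a subsequence of $(y_j)$ converges. Its limit $y$ satisfies $\norm{y} = 1$ and $\dual{\psi}{\modulus{y}} = 0$, which contradicts the strict positivity of $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Clearly (ii) implies (i).

\Implies{i}{iii}
Since $0 \notin \ess(A)$, each sufficiently small $\mu_0 > 0$ has the required properties. To prove \eqref{eq:W} we rescale so that $T = R_1 \ge \delta P$ for some $\delta \in (0,1)$. Then $S := T - \delta P$ is positive, $Sv = (1-\delta)v$, and $S'\psi = (1-\delta)\psi$.

Let $f := -Aw \in E_v$. Then $w = Tw + Tf = Sw + z$, where $z := \delta Pw + Tf \in E_v$. So $w = S^nw + \sum_{j<n} S^jz$ for each $n$. The sum converges in $E_v$, while
\[
	\dual{\psi}{\modulus{S^nw}} \le (1-\delta)^n\dual{\psi}{\modulus{w}} \to 0 .
\]
As $\psi$ is strictly positive, it follows that $w = \sum_{j \ge 0} S^jz \in E_v$. The same argument works for $A'$, since $v$ acts as a strictly positive functional on $E'$.

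\Implies{iii}{ii}
Let $\mu_0 = 1$ and choose $c > 0$ with $K := T + cP \ge 0$. For $r \ge 1$ the operator $r - T = r(1 - \frac1r - A)T$ is Fredholm, hence so are $r - K$ and $r - K'$. Thus Lemma~\ref{lem:sub} applies to $K$ and $\psi$ on $E$, and to $K'$ and $v$ on $E'$.

Since $-AH = I - P$ and $-A'H' = I - P'$, condition \eqref{eq:W} shows that $H$ leaves $E_v$ invariant and that $H'$ leaves $(E')_\psi$ invariant. By the closed graph theorem, both are bounded for the gauge norms. By \eqref{eq:laurent}, so are $H_\mu$ and $H_\mu'$, uniformly for small $\mu$. From \eqref{eq:RK} we get a constant $C_1$ such that
\begin{equation}\label{eq:L1}
	\dual{\psi}{(H_\mu f)^-} \le C_1\dual{\psi}{f},
	\qquad
	\dual{(H_\mu'\chi)^-}{v} \le C_1\dual{\chi}{v}
\end{equation}
for all small $\mu > 0$, all $f \in E_+$, and all $\chi \in E'_+$.

Multiplying the first identity in \eqref{eq:res} by $I - P$ gives
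\[
	H_\mu = K - (1+c)P + sKH_\mu .
\]
For $f \ge 0$ this implies $(H_\mu f)^- \le K(H_\mu f)^- + (1+c)\dual{\psi}{f}v$. Since $K$ and $H_\mu$ commute, the analogous inequality holds for the duals. Lemma~\ref{lem:sub} and \eqref{eq:L1} thus yield
\[
	\norm{(H_\mu f)^-} \le C\dual{\psi}{f},
	\qquad
	\norm{(H_\mu'\chi)^-} \le C\dual{\chi}{v},
\]
with $C$ independent of $\mu$. By duality, $H_\mu'\chi \ge -C\norm{\chi}\psi$ and $H_\mu f \ge -C\norm{f}v$ for all positive $\chi$ and $f$. These are the estimates \eqref{eq:H2} and \eqref{eq:H1} for $u = v$, $\varphi = \psi$, and $\delta = 1$. Moreover, $R_\mu'$ leaves $(E')_\psi$, and hence $F$, invariant. Proposition~\ref{prop:glue} now gives (ii).
\end{proof}

\begin{remark}\label{rem:recover}
The hypotheses of \cite[Theorem~1.2(a)]{AG22} imply Theorem~\ref{thm:weak}(iii). In view of the introduction, only \eqref{eq:W} has to be checked. Let $\mu_0 = 1$. The positive operator $T + cP$ leaves $E_v$ invariant, and hence so does $T$. If $f := -Aw \in E_v$, then iterating $w = Tw + Tf$ gives
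\[
	w = T^{m_1}w + \sum_{j=1}^{m_1} T^jf \in E_v .
\]
The argument for $A'$ is the same.
\end{remark}

We close the section by showing that, except possibly for its right end point, the neighbourhood in Theorem~\ref{thm:weak}(i) extends as far as the resolvent is positive.

\begin{proposition}\label{prop:range}
In Setting~\ref{sett}, let $\lambda_0 < \mu < \mu_1$ with $\mu, \mu_1 \in \rho(A)$, and let $\Res(\mu_1,A) \ge 0$.
\begin{enumerate}[\upshape (a)]
	\item We have $\Res(\mu,A) \ge 0$.
	\item If the assertions of Theorem~\ref{thm:weak} hold, then $\Res(\mu,A) \succeq v \otimes \psi$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mu_1 = 1$, so that $T \ge 0$.

(a) For $f \ge 0$ and $g := R_\mu f$, identity \eqref{eq:res} gives $g^- \le sTg^-$. Hence $\dual{\psi}{g^-} \le s\dual{\psi}{g^-}$, and so $g^- = 0$.

(b) Choose $\nu \in (0,1)$ with $\nu R_\nu \ge \frac78P$, and $n$ with $(1-\nu)^n \le \frac18$. Iterating \eqref{eq:res} gives $\nu R_\nu = S + Z$ with the positive operators
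\[
	S := \nu\sum_{j=1}^{n}(1-\nu)^{j-1}T^j,
	\qquad
	Z := (1-\nu)^nT^n\,\nu R_\nu .
\]
Let $f, \chi \ge 0$ with $\dual{\psi}{f} = \dual{\chi}{v} = 1$. Then $h := (v - Sf)^+ \le \frac18v + Zf$, so $\dual{\psi}{h} \le \frac14$. Likewise, $k := (\psi - S'\chi)^+$ satisfies $\dual{k}{v} \le \frac14$. As $Sf \ge v - h \ge 0$ and $S'\chi \ge \psi - k \ge 0$, we obtain $\dual{\chi}{S^2f} \ge \dual{\psi - k}{v - h} \ge \frac12$. By (a) and \eqref{eq:res} we conclude that $R_\mu \ge \sum_{j=1}^{2n}s^{j-1}T^j \succeq S^2 \ge \frac12P$.
\end{proof}

\section{Simultaneous maximum and anti-maximum principles}
\label{sec:both}

Each of the two principles can hold without any smoothing. We now show that both together cannot. Under the additional hypothesis that $\dom{A^n} \subseteq E_v$ for some $n$, the following theorem is contained in the main result of \cite{AG23}. The implication from (ii) to (i) is known from \cite[Theorem~4.4]{DGK}.

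\begin{theorem}\label{thm:both-ind}
In Setting~\ref{sett} the following are equivalent.
\begin{enumerate}[\upshape (i)]
	\item Each $f \in E_+$ satisfies $\Res(\lambda_0 - \varepsilon,A)f \le 0 \le \Res(\lambda_0 + \varepsilon,A)f$ for all sufficiently small $\varepsilon > 0$.
	\item $\dom{A} \subseteq E_v$.
\end{enumerate}
\end{theorem}

\begin{proof}
\Implies{ii}{i}
The operator $H$ is bounded from $E$ to $E_v$, so \eqref{eq:laurent} shows that $\mu R_\mu f \to \dual{\psi}{f}v$ in the gauge norm as $\mu \to 0$.

\Implies{i}{ii}
By Lemma~\ref{lem:baire}(a), applied to $A$ and to $-A$, there is $r > 0$ such that $R_{-\varepsilon}g \le 0 \le R_\varepsilon g$ for all $g \in B_+(v,r)$ and all small $\varepsilon > 0$. Fix such an $\varepsilon$ for which $D := -2\varepsilon H_{-\varepsilon}$ has norm at most $\frac12$. Taking $g = v + rf/\norm{f}$, we see that
\[
	R_\varepsilon f \ge -\frac{\norm{f}}{r\varepsilon}\,v
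	\qquad\text{and}\qquad
	R_{-\varepsilon}f \le \frac{\norm{f}}{r\varepsilon}\,v
	\qquad (f \in E_+).
\]
The resolvent identity reads $R_\varepsilon = R_{-\varepsilon} + \frac{2}{\varepsilon}P + R_\varepsilon D$. Using the first estimate for $(Df)^-$ and the second one for $f$, we find $C > 0$ such that
\[
	R_\varepsilon f \le C\norm{f}v + R_\varepsilon (Df)^+ \qquad (f \in E_+).
\]
Since $\norm{(Df)^+} \le \frac12\norm{f}$, iteration yields $R_\varepsilon f \le 2C\norm{f}v$. Together with the lower estimate, this shows that $\dom{A} = R_\varepsilon E \subseteq E_v$.
\end{proof}

\begin{remark}
In the introduction of the arXiv version of \cite{AG23}, the operator $A = \one \otimes \one - I$ on $L^2(0,1)$ is offered as an example that the hypothesis on $\dom{A^n}$ is needed. This does not conflict with Theorem~\ref{thm:both-ind}, because that operator does not satisfy the anti-maximum principle. For $-1 < \mu < 0$, the function $\Res(\mu,A)f = (1+\mu)^{-1}\big(f + \mu^{-1}\dual{\one}{f}\one\big)$ is unbounded above whenever $f \ge 0$ is unbounded.
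\end{remark}

The uniform counterpart shows that \eqref{eq:D} can be dropped from \cite[Corollary~5.4]{AG22} and weakened to the absence of essential spectrum in \cite[Theorem~5.3]{AG22}, when these are stated for $v \otimes \psi$. Related necessary conditions for the two uniform principles are given in \cite[Theorems~6.4.4 and~9.1.1]{ISem}.

\begin{theorem}\label{thm:both-unif}
In Setting~\ref{sett} the following are equivalent.
\begin{enumerate}[\upshape (i)]
	\item $\Res(\mu,A) \succeq P$ in a right neighbourhood of $\lambda_0$, and $\Res(\mu,A) \preceq -P$ in a left neighbourhood of $\lambda_0$.
	\item There are $\mu_- < \lambda_0 < \mu_+$ in $\rho(A)$ with $\Res(\mu_-,A) \le 0 \le \Res(\mu_+,A)$.
	\item There are $\mu_- < \mu_+$ in $\rho(A)$ with $\Res(\mu_-,A) \preceq P$, $\Res(\mu_+,A) \succeq -P$, and $[\mu_-,\mu_+] \cap \ess(A) = \emptyset$.
	\item $-P \preceq \Res(\mu,A) \preceq P$ for all real $\mu \in \rho(A)$.
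\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii). If (ii) holds, then Proposition~\ref{prop:range}(a), applied to $\pm A$, allows us to move $\mu_\pm$ arbitrarily close to $\lambda_0$, and (iii) follows.

\Implies{iii}{iv}
Let $d := \mu_+ - \mu_-$, and choose $c > 0$ such that $K := dR_{\mu_+} + cP$ and $S := cP - R_{\mu_-}$ are positive. By the resolvent identity, $KS = SK = S + K/d - \gamma P$ for some $\gamma \in \bbR$. Hence
\[
	0 \le S \le KS + \gamma P
	\qquad\text{and}\qquad
	0 \le S' \le K'S' + \gamma P'.
\]
For $r \ge 1$, the operator $r - dR_{\mu_+} = r(\mu_+ - \frac{d}{r} - A)R_{\mu_+}$ is Fredholm, so Lemma~\ref{lem:sub} applies to $K$ and $K'$. As $S'\psi \preceq \psi$ and $Sv \preceq v$, it gives $\norm{Sf} \le C\dual{\psi}{f}$ and $\norm{S'\chi} \le C\dual{\chi}{v}$ for all $f, \chi \ge 0$.

Estimates of the same form therefore hold for $R_{\mu_-}$ and, by the resolvent identity, for each $R_\mu$. So for real $\mu, \nu \in \rho(A)$ there is a constant $C_{\mu,\nu}$ with
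\[
	\modulus{\dual{\chi}{(R_\mu - R_\nu)f}}
	= \modulus{\mu - \nu}\,\modulus{\dual{R_\mu'\chi}{R_\nu f}}
	\le C_{\mu,\nu}\dual{\chi}{Pf}
	\qquad (f, \chi \ge 0).
\]
Taking $\nu = \mu_\pm$ proves (iv).

\Implies{iv}{i}
Assertion (iv) implies \eqref{eq:D} for $u = v$, $\varphi = \psi$, and $m_1 = m_2 = 1$, so \cite[Theorem~1.2]{AG22} applies to $A$ and $-A$.
\end{proof}

\section{Examples and applications}
\label{sec:examples}

\subsection{Schr\"odinger operators with non-local perturbations}

Let $a > 2$, let $L = -\frac{\mathrm{d}^2}{\mathrm{d}x^2} + \modulus{x}^a$ on $E = L^2(\bbR)$, and let $u > 0$ be its ground state. The operator $L$ has compact resolvent, $u$ decays faster than any exponential, and the positive semigroup $(e^{-tL})_{t \ge 0}$ is intrinsically ultracontractive, i.e., $e^{-tL}E \subseteq E_u$ for all $t > 0$ \cite[Section~6]{DS}.

Let $B$ be a bounded real operator with $-u \otimes u \preceq B \preceq u \otimes u$. We impose no condition on its size or sign, so $A := -L + B$ need not generate a positive semigroup.

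\begin{proposition}\label{prop:schroedinger}
Let $\lambda_0 \in \bbR$ be a geometrically simple eigenvalue of $A$, with eigenvectors $v \succeq u$ of $A$ and $\psi \succeq u$ of $A'$. Then $\Res(\mu,A) \succeq u \otimes u$ for all $\mu$ in a right neighbourhood of $\lambda_0$, although $\dom{A^m} \not\subseteq E_u$ for every $m$. The anti-maximum principle fails at $\lambda_0$, even individually.
\end{proposition}

The hypothesis holds, for instance, at the top of the spectrum if $B = -\kappa\, w \otimes w$ for any $\kappa > 0$ and any real $w \in E_u$ that is orthogonal to $u$.

\begin{proof}
Let $(\lambda_0 - A)w \in E_u$. Since $BE \subseteq E_u$, we have $f := (\lambda_0 + L)w \in E_u$, and hence
\[
	w = e^{-\lambda_0}e^{-L}w + \int_0^1 e^{-t\lambda_0}e^{-tL}f \dx t \in E_u .
\]
The same holds for $A' = -L + B'$. In particular $v, \psi \in E_u$, so \eqref{eq:W} is satisfied. Moreover, $A$ has compact resolvent.

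For large $\mu_0$, put $R := \Res(\mu_0,A)$ and $G := \Res(\mu_0,-L) \ge 0$. The operator
\[
	R - G = G(B + BRB)G
\]
lies between two multiples of $u \otimes u$, because $B + BRB$ does and $u$ is an eigenvector of the self-adjoint operator $G$. Thus $R \succeq -u \otimes u$, and Theorem~\ref{thm:weak} gives the maximum principle.

It also follows that $R^m - G^m$ maps $E$ into $E_u$. A smooth function that vanishes near $0$ and equals $e^{-\modulus{x}}$ for large $\modulus{x}$ lies in $\dom{L^m} \setminus E_u$. Hence neither $G^m$ nor $R^m$ maps into $E_u$. The last claim now follows from Theorem~\ref{thm:both-ind}.
\end{proof}

\subsection{One-sided estimates on the wrong side of the eigenvalue}
\label{subsec:side}

Under \eqref{eq:D}, the estimate $\Res(\mu_0,A) \succeq -u \otimes \varphi$ passes to all $\mu \le \mu_0$ in $\rho(A)$ \cite[Theorem~4.5]{AG22}, and to all real $\mu \in \rho(A)$ if $m_1 = m_2 = 1$ \cite[Proposition~4.7]{AG22}. The latter argument works whenever $m := m_1 + m_2 \le 2$. Indeed,
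\[
	R_\mu - R_{\mu_0} = (\mu_0 - \mu)\,R_{\mu_0}^{m_1}\Big[R_{\mu_0}^{2-m}\big(I + (\mu_0 - \mu)R_\mu\big)\Big]R_{\mu_0}^{m_2},
\]
and a product whose outer factors are $R_{\mu_0}^{m_1}$ and $R_{\mu_0}^{m_2}$ lies between two multiples of $u \otimes \varphi$ \cite[Proposition~2.5]{AG22}. We now show that the restriction $\mu \le \mu_0$ is needed for all other exponents.

Let $\bbT^4 = (\bbR/2\pi\bbZ)^4$ carry the normalized Lebesgue measure, and let $E$ be $C(\bbT^4)$ or $L^p(\bbT^4)$ with $1 \le p < \infty$. With $e_1 = (1,0,0,0)$, define the invertible operator
\[
	Jf(x) := 2f(x) + \tfrac12\big(f(x + e_1) + f(x - e_1)\big),
\]
and let $A := J^{-1}\Delta$ on $\{f \in E : \Delta f \in E\}$. This is the Fourier multiplier with symbol $-\modulus{k}^2/(2 + \cos k_1)$. It fits into Setting~\ref{sett} with $\lambda_0 = 0$ and $v = \psi = \one$. On $L^2$ it is self-adjoint, and $0$ is its largest eigenvalue.

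\begin{proposition}\label{prop:torus}
\begin{enumerate}[\upshape (a)]
	\item On $C$, $L^3$, $L^{3/2}$, $L^1$, and $L^2$, assumption \eqref{eq:D} holds for $u = \varphi = \one$ with $(m_1,m_2) = (0,3)$, $(1,2)$, $(2,1)$, $(3,0)$, and $(2,2)$, respectively.
	\item On each of these spaces, a real number $\mu \in \rho(A)$ satisfies $\Res(\mu,A) \succeq -\one \otimes \one$ if and only if $\mu < 0$.
	\item On $L^2$, the operator $A$ satisfies the individual maximum principle with respect to $\one$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $H = JG$, where $G := \int_0^\infty (e^{t\Delta} - P) \dx t$. For $j = 1,2$, the operator $G^j$ is the convolution with
\[
	g_j := \int_0^\infty t^{j-1}(p_t - 1) \dx t,
\]
where $p_t$ is the heat kernel of $\bbT^4$. Both functions are bounded below, and they are bounded outside every neighbourhood of $0$. Near $0$, the function $g_1$ is comparable to $\modulus{x}^{-2}$ and $g_2$ is comparable to $\log(1/\modulus{x})$. So $g_1 \in L^q$ for $q < 2$ and $g_2 \in L^q$ for $q < \infty$. The kernel of $G^3$ is bounded, as $\modulus{k}^{-6}$ is summable over $\bbZ^4 \setminus \{0\}$. H\"older's inequality now gives (a).

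For small $\modulus{\mu} > 0$, formula \eqref{eq:laurent} reads
\[
	R_\mu = \frac{P}{\mu} + JG - \mu J^2G^2 + \mu^2H^3(I + \mu H)^{-1}.
\]
The symbol of the last term is $O(\modulus{k}^{-6})$, uniformly in $\mu$. Hence the convolution kernel of $R_\mu$ is
\[
	\frac{1}{\mu} + Jg_1 - \mu J^2g_2 + O(1).
\]
For $\mu < 0$ this is bounded below. For $\mu > 0$ it tends to $-\infty$ as $x \to 2e_1$, since $Jg_1$ is bounded near $2e_1$ while $J^2g_2(x) \ge \frac14g_2(x - 2e_1) - \text{const}$. This proves (b) for small $\modulus{\mu}$, and \cite[Theorem~4.5]{AG22} extends it to all $\mu$.

Finally, as $g_2 \in L^2$, the same formula gives $R_\mu f \ge \big(\mu^{-1}\dual{\one}{f} - C\norm{f}_2\big)\one$ for $f \ge 0$ and small $\mu > 0$. This proves (c).
\end{proof}

In particular, the lower bound at $\mu_0$ cannot be omitted from Theorems~\ref{thm:main} and~\ref{thm:weak}. Nor can it be assumed at a point $\mu_0 < \lambda_0$ instead, either there or in \cite[Theorem~1.2(a)]{AG22}.

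\subsection{Sharpness of the remaining conditions}

\begin{examples}
(a) \emph{Condition \eqref{eq:W} is not automatic.}
The operator $A = \frac{\mathrm{d}^2}{\mathrm{d}x^2} - x^2 + 1$ on $L^2(\bbR)$ has compact resolvent, which is positive for $\mu > \lambda_0 = 0$, and $v$ is a multiple of $e^{-x^2/2}$. For $y(x) = \log(2 + x^2)$ we have $A(yv) = (y'' - 2xy')v \in E_v$, but $yv \notin E_v$.

(b) \emph{The essential spectrum matters in Theorems~\ref{thm:weak} and~\ref{thm:both-unif}.}
Let $P = \one \otimes \one$ and $A = I - P$ on $L^2(0,1)$, with $\lambda_0 = 0$. Then \eqref{eq:W} holds and $R_\mu = \frac{1}{\mu}P + \frac{1}{\mu-1}(I - P)$. Thus $R_2 \succeq -P$ and $R_{-1} \le 0$, but $R_\mu$ is not positive for any $\mu \in (0,1)$.

(c) \emph{Both individual principles are needed in Theorem~\ref{thm:main}.}
Let $E$ be the $L^2$-space over $\bbN_0$ with weights $2^{-n-1}$, and let
\[
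	Sf(n) := \tfrac12\big(f(0) + f(n+1)\big).
\]
Then $S'\chi(0) = \dual{\chi}{\one}$ and $S'\chi(n) = \chi(n-1)$ for $n \ge 1$. The positive contraction $S$ is a rank-one perturbation of an operator of norm $2^{-1/2}$, and the fixed space of $S'$ is spanned by $\one$. So $A := S - I$ fits into Setting~\ref{sett} with $\lambda_0 = 0$ and $v = \psi = \one$.

Let $\mu > 0$. Since $S^{n+1}f \ge 2^{-n-1}f(n)\one$ for $f \ge 0$, the Neumann series gives $R_\mu f \succeq \one$ for all $0 \ne f \ge 0$. However, $\chi := R_\mu'\one_{\{0\}}$ satisfies $(1+\mu)\chi(n) = \chi(n-1)$ for $n \ge 1$, so $\chi \not\succeq \one$. Passing to $A'$ interchanges the roles of the two principles.
\end{examples}

\end{document}
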